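\documentclass[a4paper,11pt]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\OPT}{\mathrm{OPT}}
\DeclareMathOperator{\dist}{dist}

\title{A Short Proof of Convergence for\\ Nash Flows over Time with Tolls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a Nash flow over time with tolls, particles enter a network of Vickrey queues at a constant rate and choose paths that minimize travel time plus tolls. Graf, Ritter and Vargas Koch recently proved that, if the inflow rate is below the capacity of a minimum cut, the queues stay bounded and approach the set of optimal dual solutions of a static minimum cost flow problem. We give a short, self-contained proof. An entropy inequality shows that the growth rates of the queues are square integrable, and one complementary slackness argument does the rest. We need no thin flows, no path decomposition, no continuity of latest departure times and no a priori bound on the queues. The same proof gives convergence when the inflow rate equals the minimum cut capacity.
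\end{abstract}

\section{Introduction}

Nash flows over time describe congested traffic as a fluid of selfish particles. Each arc acts as a bottleneck in the sense of Vickrey~\cite{Vic69}: flow arriving faster than the arc can discharge it has to wait in a queue. For one source and one sink, the theory of these equilibria was developed by Koch and Skutella~\cite{KS11} and by Cominetti, Correa and Larr\'e~\cite{CCL15}.

A basic question is what the queues do in the long run under a constant inflow rate~$u_0$. Cominetti, Correa and Olver~\cite{CCO22} proved that they become constant after finite time if $u_0$ is at most the capacity $\nu_C$ of a minimum cut. The final queues solve the dual of a minimum cost flow problem. Olver, Sering and Vargas Koch~\cite{OSV26} treated larger inflow rates, for which queues eventually grow linearly.

When arcs also charge tolls, particles can overtake each other and the picture changes. Rosner, Schr\"oder and Vargas Koch~\cite{RSV26} showed that equilibrium costs need not be unique and that a steady state need not be reached. They also constructed steady states from a linear program. Graf, Ritter and Vargas Koch~\cite{GRV26} then proved the natural substitute for finite convergence: if $u_0<\nu_C$, the vector of waiting times approaches the set $Q^*$ of optimal dual queue vectors. Theirs is the only earlier proof we know of.

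\paragraph{Our contributions.}
We give a much shorter proof of the following statements about an arbitrary tolled dynamic equilibrium.
\begin{itemize}
\item If $u_0\le\nu_C$, the distance from the waiting times to $Q^*$ tends to $0$ (Theorem~\ref{thm:main}). For $u_0<\nu_C$ this is the main theorem of~\cite[Theorem~5.5]{GRV26}. The case $u_0=\nu_C$ answers the convergence part of a question asked there.
\item If $u_0<\nu_C$, the queues are bounded (Theorem~\ref{thm:bounded}). This is \cite[Theorem~5.1]{GRV26}.
\end{itemize}
Besides basic real analysis, we use only LP duality, the max-flow min-cut theorem and Hoffman's error bound for linear inequalities. The last of these can be dispensed with when $u_0<\nu_C$.

\paragraph{Main challenges and techniques.}
The proof in~\cite{GRV26} differentiates with respect to a time measured at the sink. To do so, it first shows that the latest departure times $r_v$ are bi-Lipschitz. This rests on a decomposition theorem for dynamic flows~\cite{GHS24} and on a lower bound for the inflow into every nonempty queue. It then derives thin flow equations, uses them to show that a potential is monotone, bounds the potential, bounds the queues, and finally proves convergence.

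We differentiate only in network time, where arc exit times $T_e$ and cost labels $\tilde c_v$ are Lipschitz for elementary reasons. On an arc $e=vw$ in use, the chain rule gives
\[
\log \tilde c_v'=\log T_e'+(\log\tilde c_w')\circ T_e .
\]
When we integrate this against the flow, the label terms cancel up to boundary terms, and an entropy inequality remains. Three observations then replace the regularity theory. The logarithms are integrable because transit times are positive. The error caused by the tolls telescopes when averaged over time, so it needs no pointwise bound. Finally, in network time the entropy directly controls $\int(T_e'-1)^2$.

Hence every $T_e$ is eventually almost a translation on windows of fixed length. Compositions, minima and inverses inherit this property no matter how long the queues are. This lets us prove convergence without a bound on the queues, and boundedness comes out at the end.

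Several ideas are taken from earlier work. The dual objective as a potential and the use of complementary slackness come from~\cite{CCO22}. The labels $r_v$, the logarithm of label derivatives and the time-averaged primal certificate come from~\cite{GRV26}. In particular, our Lemma~\ref{lem:entropy} is an integrated, network-time counterpart of the monotonicity of their potential. Entropies whose logarithmic terms telescope along routes were used earlier for FIFO fluid networks with fixed routes by Bramson~\cite{Bra96}; see also~\cite{BDW14}. No result of these papers is used in our proofs.

\paragraph{Paper organization.}
Section~\ref{sec:model} describes the model and Section~\ref{sec:labels} the labels. Section~\ref{sec:entropy} proves the entropy bound, and Section~\ref{sec:convergence} derives the theorems from it. Appendix~\ref{app} proves the standard facts about a single queue.

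\section{Model}\label{sec:model}

We use the model of~\cite{GRV26}, except that tolls need not be integers. Let $G=(V,E)$ be a finite directed graph with a source $s$ and a sink $t\ne s$ that is reachable from every node. Arc $e$ has a transit time $\tau_e>0$, a capacity $\nu_e>0$ and a toll $p_e\ge0$. From time $0$ on, flow enters at $s$ with rate $u_0>0$. Throughout, $v$ and $w$ denote the tail and the head of the arc $e$ under consideration.

A \emph{flow over time} consists of locally integrable inflow and outflow rates $f_e^+,f_e^-\colon\R\to\R_{\ge0}$ that vanish at negative times. Put $F_e^\pm(\xi)\coloneqq\int_0^\xi f_e^\pm$. The \emph{queue volume} and the \emph{exit time} of $e$ are
\[
z_e(\xi)\coloneqq F_e^+(\xi)-F_e^-(\xi+\tau_e),\qquad
T_e(\xi)\coloneqq\xi+\tau_e+z_e(\xi)/\nu_e .
\]
The flow is \emph{feasible} if, for almost all $\xi$,
\begin{align}
\sum_{e\in\delta^+(v)}f_e^+(\xi)-\sum_{e\in\delta^-(v)}f_e^-(\xi)&=u_0\,\one_{\{v=s,\ \xi\ge0\}}\qquad\text{for all }v\ne t,\label{eq:cons}\\
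f_e^-(\xi+\tau_e)&=\begin{cases}\nu_e&\text{if }z_e(\xi)>0,\\ \min\{f_e^+(\xi),\nu_e\}&\text{otherwise,}\end{cases}\label{eq:queue}
\end{align}
and the left side of~\eqref{eq:cons} is nonpositive for $v=t$. We use the convention $0\cdot(\pm\infty)=0$. The following facts are standard (see Appendix~\ref{app}).

\begin{lemma}\label{lem:vickrey}
For a feasible flow and an arc $e$, the following hold.
\begin{enumerate}[(a)]
\item The rates $f_e^\pm$ are essentially bounded. The function $z_e$ is Lipschitz, nonnegative, and zero on $(-\infty,0]$. Almost everywhere, $T_e'=f_e^+/\nu_e$ on $\{z_e>0\}$ and $T_e'=1$ on $\{z_e=0\}$.
\item $\int_\R (g\circ T_e)f_e^+=\int_\R g f_e^-$ for every Borel function $g\colon\R\to[0,\infty]$.
\end{enumerate}
\end{lemma}

For a path $P=e_1,\dots,e_m$ let $T_P\coloneqq T_{e_m}\circ\dots\circ T_{e_1}$, and define
\[
\tilde c_v(\xi)\coloneqq\min_P\Bigl(T_P(\xi)+\sum_{e\in P}p_e\Bigr),
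\]
where $P$ ranges over the simple $v,t$-paths. In particular, $\tilde c_t(\xi)=\xi$. By Lemma~\ref{lem:vickrey}(a), the functions $T_e$ and $\tilde c_v$ are Lipschitz, non-decreasing, at least the identity, and onto $\R$.

\begin{definition}
A feasible flow is a \emph{tolled dynamic equilibrium} if, for every arc $e$,
\begin{equation}\label{eq:nash}
\tilde c_v=p_e+\tilde c_w\circ T_e\qquad\text{almost everywhere on }\{f_e^+>0\}.
\end{equation}
\end{definition}

We fix such an equilibrium for the rest of the paper.

\section{Sink-Based Labels}\label{sec:labels}

As in~\cite{GRV26}, the \emph{latest departure time}, the \emph{remaining cost} and the \emph{waiting time} for a sink time $\varphi\in\R$ are
\[
r_v(\varphi)\coloneqq\max\{\xi:\tilde c_v(\xi)\le\varphi\},\qquad
d_v(\varphi)\coloneqq\varphi-r_v(\varphi),\qquad
q_e(\varphi)\coloneqq z_e(r_v(\varphi))/\nu_e .
\]
The function $r_v$ is non-decreasing and tends to infinity. Moreover, $d_v\ge0$, $d_t=0$, and
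\begin{equation}\label{eq:inverse}
\tilde c_v(r_v(\varphi))=\varphi,\qquad\qquad \tilde c_v(\xi)\le\varphi\iff\xi\le r_v(\varphi).
\end{equation}

\begin{lemma}\label{lem:bellman}
For all $e$ and $\varphi$ we have $d_v(\varphi)\le\tau_e+p_e+q_e(\varphi)+d_w(\varphi-p_e)$.
\end{lemma}

\begin{proof}
Deleting a cycle from a walk increases neither its arrival time nor its tolls, so $\tilde c_v\le p_e+\tilde c_w\circ T_e$ everywhere. Choose $\xi$ with $T_e(\xi)=r_w(\varphi-p_e)$. Then $\tilde c_v(\xi)\le\varphi$, so $\xi\le r_v(\varphi)$. Hence $r_w(\varphi-p_e)\le T_e(r_v(\varphi))=r_v(\varphi)+\tau_e+q_e(\varphi)$, which is the claim.
\end{proof}

Let $\lambda_v\coloneqq\log\tilde c_v'\in[-\infty,\infty)$, with $\lambda_v\coloneqq0$ where the derivative does not exist. Note that $\lambda_t=0$.

\begin{lemma}\label{lem:arc}
For all $e$ and $\varphi$ and every Borel function $g\colon\R\to[0,\infty]$,
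\begin{gather}
\int_{-\infty}^{r_v(\varphi)}(g\circ T_e)\,f_e^+=\int_{-\infty}^{r_w(\varphi-p_e)}g\,f_e^-,\label{eq:transport}\\
\lambda_v f_e^+=\nu_e\,T_e'\log T_e'+(\lambda_w\circ T_e)\,f_e^+\qquad\text{almost everywhere.}\label{eq:chain}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{eq:nash} and \eqref{eq:inverse}, the conditions $\xi\le r_v(\varphi)$ and $T_e(\xi)\le r_w(\varphi-p_e)$ are equivalent for almost all $\xi$ in $A\coloneqq\{f_e^+>0\}$. So \eqref{eq:transport} follows from Lemma~\ref{lem:vickrey}(b).

The Lipschitz function $\tilde c_v-p_e-\tilde c_w\circ T_e$ vanishes almost everywhere on $A$, and hence so does its derivative. Lemma~\ref{lem:vickrey}(b), applied to the indicator of a null set, shows that $\tilde c_w$ is differentiable at $T_e(\xi)$ for almost all $\xi\in A$. Thus $\tilde c_v'=T_e'\cdot(\tilde c_w'\circ T_e)$ almost everywhere on~$A$. By Lemma~\ref{lem:vickrey}(a), we have $T_e'>0$ almost everywhere on $A$, and $f_e^+\log T_e'=\nu_eT_e'\log T_e'$ almost everywhere on $\R$. Taking logarithms and multiplying by $f_e^+$ gives~\eqref{eq:chain}.
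\end{proof}

\section{The Entropy Bound}\label{sec:entropy}

From now on, assume that $u_0\le\nu_C$, where $\nu_C$ is the capacity of a minimum $s,t$-cut. Consider the minimum cost flow problem and its dual:
\begin{align}
&\min\Bigl\{\sum_e(\tau_e+p_e)y_e\ :\ y\text{ is an $s,t$-flow of value }u_0,\ \ 0\le y\le\nu\Bigr\},\tag{P}\label{P}\\
&\max\Bigl\{u_0d_s-\sum_e\nu_eq_e\ :\ d_t=0,\ \ q\ge0,\ \ d_v-d_w\le\tau_e+p_e+q_e\ \ \forall e\Bigr\}.\tag{D}\label{D}
\end{align}
Since \eqref{P} is feasible and bounded, both programs attain a common optimal value $\OPT$. Let $Q^*$ be the set of $q$-parts of optimal solutions of~\eqref{D}. We will repeatedly use that every static $s,t$-flow $y$ of value $u$ and every $d\in\R^V$ with $d_t=0$ satisfy
\begin{equation}\label{eq:static}
u\,d_s=\sum_e y_e(d_v-d_w).
\end{equation}

The function $\eta(x)\coloneqq x\log x-x+1$ is nonnegative on $[0,\infty)$. Therefore the \emph{entropy}
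\[
H(\varphi)\coloneqq\sum_e\nu_e\int_{-\infty}^{r_v(\varphi)}\eta(T_e')
\]
is non-decreasing in $\varphi$. It is finite because $T_e'$ is bounded and equals $1$ at negative times. We first bound it by the dual objective.

\begin{lemma}\label{lem:entropy}
For every $\varphi\ge\varphi_0\coloneqq\tilde c_s(0)$,
\[
H(\varphi)\le u_0d_s(\varphi)-\sum_e\nu_eq_e(\varphi)+\sum_e\nu_ep_e .
\]
\end{lemma}

\begin{proof}
Fix $\varphi\ge\varphi_0$, so that $r_s(\varphi)\ge0$. Let $g_v\colon\R\to[0,\infty]$ be Borel functions with $g_t=0$. Multiply~\eqref{eq:cons} by $g_v$, integrate up to $r_v(\varphi)$ and sum over $v$. This gives
\begin{equation}\label{eq:weak}
\sum_e\int_{-\infty}^{r_v(\varphi)}g_vf_e^+=u_0\int_0^{r_s(\varphi)}g_s+\sum_e\int_{-\infty}^{r_w(\varphi)}g_wf_e^- .
\end{equation}

\emph{Step 1: all terms of \eqref{eq:weak} are finite for $g_v=|\lambda_v|$.}
Let $J(\theta)\in[0,\infty]$ be the left side of~\eqref{eq:weak} for $g_v=\one_{[\theta,\infty)}|\lambda_v|$. Put $\tau\coloneqq\min_e\tau_e>0$ and $K\coloneqq\sum_e\nu_e\int_0^\varphi|T_e'\log T_e'|<\infty$. Since $\xi\ge\theta$ implies $T_e(\xi)\ge\theta+\tau$, equations \eqref{eq:chain} and \eqref{eq:transport}, followed by~\eqref{eq:weak}, give
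\[
J(\theta)\le K+\sum_e\int_{-\infty}^{r_w(\varphi-p_e)}\one_{[\theta+\tau,\infty)}|\lambda_w|f_e^-\le K+J(\theta+\tau).
\]
As $J(\theta)=0$ for $\theta>\varphi$, we conclude that $J(0)<\infty$. This proves the assertion of Step~1.

\emph{Step 2: cancellation.}
By Step~1, \eqref{eq:transport} and \eqref{eq:weak} also apply to the signed functions~$\lambda_v$. Integrate~\eqref{eq:chain} up to $r_v(\varphi)$, sum over $e$, and compare with~\eqref{eq:weak} for $g_v=\lambda_v$. We obtain
\begin{equation}\label{eq:identity}
\sum_e\nu_e\int_{-\infty}^{r_v(\varphi)}T_e'\log T_e'
=u_0\int_0^{r_s(\varphi)}\lambda_s+\sum_e\int_{r_w(\varphi-p_e)}^{r_w(\varphi)}\lambda_wf_e^- .
\end{equation}
The left side equals $H(\varphi)+\sum_e\nu_eq_e(\varphi)$, because $T_e'\log T_e'=\eta(T_e')+z_e'/\nu_e$. On the right side we have $\lambda_s\le\tilde c_s'-1$ and $\lambda_wf_e^-\le\nu_e\tilde c_w'$, since $\log x\le x-1$ and $0\le f_e^-\le\nu_e$. By~\eqref{eq:inverse}, the right side is therefore at most
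\[
u_0\bigl(\varphi-\varphi_0-r_s(\varphi)\bigr)+\sum_e\nu_ep_e\le u_0d_s(\varphi)+\sum_e\nu_ep_e.\qedhere
\]
\end{proof}

For comparison, the last sum in~\eqref{eq:identity} is the correction term of the potential in~\cite{GRV26}, up to its sign and a change of variables.

Without tolls, $(d(\varphi),q(\varphi))$ would be feasible for~\eqref{D} by Lemma~\ref{lem:bellman}, and weak duality would bound $H$. With tolls, weak duality still holds on average.

\begin{theorem}\label{thm:L2}
We have $H\le\OPT+\sum_e\nu_ep_e$. In particular, $T_e'-1\in L^2(\R)$ for every arc~$e$.
\end{theorem}

\begin{proof}
Let $y$ be optimal for~\eqref{P}. By \eqref{eq:static}, Lemma~\ref{lem:bellman} and $y\le\nu$,
\[
u_0d_s(\varphi)-\sum_e\nu_eq_e(\varphi)\le\OPT+\sum_ey_e\bigl(d_w(\varphi-p_e)-d_w(\varphi)\bigr).
\]
Since $d_w\ge0$, the integral of $d_w(\varphi-p_e)-d_w(\varphi)$ over $[\varphi_0,\varphi_0+h]$ is at most $\int_{\varphi_0-p_e}^{\varphi_0}d_w$, which is finite and independent of $h$. So Lemma~\ref{lem:entropy} yields
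\[
\frac1h\int_{\varphi_0}^{\varphi_0+h}H\le\OPT+\sum_e\nu_ep_e+O(1/h).
\]
As $H$ is non-decreasing, the left side tends to $\sup H$ for $h\to\infty$. This proves the first claim. Since $r_v(\varphi)\to\infty$, it follows that $\eta(T_e')$ is integrable over $\R$. Let $M\ge1$ be a Lipschitz constant of $T_e$. On $[0,M]$ we have $\eta(x)\ge(x-1)^2/(2M)$, because $\eta(1)=\eta'(1)=0$ and $\eta''(x)=1/x$. The second claim follows.
\end{proof}

\section{Convergence to \texorpdfstring{$Q^*$}{Q*} and Bounded Queues}\label{sec:convergence}

Call $S\colon\R\to\R$ an \emph{asymptotic translation} if, as $\xi\to\infty$, we have $S(\xi)\to\infty$ and $S(\xi+\alpha)-S(\xi)-\alpha\to0$ uniformly for $\alpha$ in bounded sets.

\begin{lemma}\label{lem:translation}
All the functions $T_e$, $\tilde c_v$ and $r_v$ are asymptotic translations.
\end{lemma}

\begin{proof}
For $|\alpha|\le h$, the Cauchy--Schwarz inequality and Theorem~\ref{thm:L2} give
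\[
|T_e(\xi+\alpha)-T_e(\xi)-\alpha|^2\le h\int_{\xi-h}^\infty(T_e'-1)^2\xrightarrow{\ \xi\to\infty\ }0 .
\]
Asymptotic translations are closed under composition, addition of constants and finite minima. So $\tilde c_v$ is one as well. Finally, fix $h,\varepsilon>0$ and put $\xi\coloneqq r_v(\varphi)$. Since $\tilde c_v(\xi)=\varphi$, for all large $\varphi$ and all $|\alpha|\le h$ we have
\[
\tilde c_v(\xi+\alpha-\varepsilon)<\varphi+\alpha<\tilde c_v(\xi+\alpha+\varepsilon).
\]
By~\eqref{eq:inverse}, this gives $|r_v(\varphi+\alpha)-r_v(\varphi)-\alpha|\le\varepsilon$.
\end{proof}

Next, we show that the labels are almost feasible and almost optimal for~\eqref{D} at late times.

\begin{lemma}\label{lem:optimal}
As $\varphi\to\infty$,
\begin{enumerate}[(a)]
\item $d_v(\varphi)-d_w(\varphi)\le\tau_e+p_e+q_e(\varphi)+o(1)$ for every arc $e$, and
\item $u_0d_s(\varphi)-\sum_e\nu_eq_e(\varphi)\ge\OPT-o(1)$.
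\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from Lemma~\ref{lem:bellman}, since $d_w(\varphi-p_e)-d_w(\varphi)\to0$ by Lemma~\ref{lem:translation}.

Suppose that (b) fails. Then, for some $\varepsilon>0$, its left side is at most $\OPT-\varepsilon$ at arbitrarily late times. For each integer $n\ge1+\max_ep_e$ choose such a time $\varphi_n\ge\varphi_0$. Write $\xi_v\coloneqq r_v(\varphi_n)$ and $I_v\coloneqq[\xi_v,\xi_v+n]$, suppressing the index $n$. By Lemma~\ref{lem:translation}, we can take $\varphi_n$ so large that, for all nodes, all arcs and all $|\alpha|\le2n$,
\begin{equation}\label{eq:window}
\begin{aligned}
|r_v(\varphi_n+\alpha)-\xi_v-\alpha|&\le1/n,\\
|\tilde c_v(\xi_v+\alpha)-\varphi_n-\alpha|&\le1/n,\\
|T_e(\xi_v+\alpha)-T_e(\xi_v)-\alpha|&\le1/n.
\end{aligned}
\end{equation}

\emph{A primal solution.}
Let $y_e^n\coloneqq\frac1n\int_{I_v}f_e^+$. Taking $g=1$ in~\eqref{eq:transport} gives $F_e^+(r_v(\varphi))=F_e^-(r_w(\varphi-p_e))$. Subtract this identity at $\varphi_n$ from the one at $\varphi_n+n$. By~\eqref{eq:window}, the two resulting intervals of integration differ from $I_v$ and $I_w$ by sets of bounded measure. As all rates are bounded,
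\[
y_e^n=\frac1n\int_{I_w}f_e^-+O(1/n).
\]
Hence $0\le y_e^n\le\nu_e+O(1/n)$. Averaging~\eqref{eq:cons} over $I_v$ shows that $y^n$ satisfies the conservation constraints of~\eqref{P} up to $O(1/n)$. So, along a subsequence, $y^n$ converges to a feasible solution $y$ of~\eqref{P}.

\emph{Complementary slackness.}
We claim that, for large $n$ in this subsequence,
\begin{align}
y_e<\nu_e&\implies q_e(\varphi_n)\le1/n,\label{eq:cs1}\\
y_e>0&\implies\tau_e+p_e+q_e(\varphi_n)\le d_v(\varphi_n)-d_w(\varphi_n)+3/n.\label{eq:cs2}
\end{align}
If $z_e>0$ throughout $I_v$, then $f_e^+=\nu_eT_e'$ almost everywhere on $I_v$, and \eqref{eq:window} gives $y_e^n\ge\nu_e(1-1/n^2)$. So if $y_e<\nu_e$ and $n$ is large, then $z_e(\xi_v+\alpha)=0$ for some $\alpha\in[0,n]$. For this $\alpha$, the last line of~\eqref{eq:window} is~\eqref{eq:cs1}.

If $y_e>0$ and $n$ is large, then $e$ receives flow during $I_v$. So the equality in~\eqref{eq:nash} holds at $\xi_v+\alpha$ for some $\alpha\in[0,n]$, and $\tilde c_w(T_e(\xi_v+\alpha))\le\varphi_n+\alpha-p_e+1/n$. By \eqref{eq:inverse} and~\eqref{eq:window},
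\[
T_e(\xi_v)+\alpha-\tfrac1n\le T_e(\xi_v+\alpha)\le r_w\bigl(\varphi_n+\alpha-p_e+\tfrac1n\bigr)\le\xi_w+\alpha-p_e+\tfrac2n .
\]
This is~\eqref{eq:cs2}, because $T_e(\xi_v)=\xi_v+\tau_e+q_e(\varphi_n)$ and $\xi_w-\xi_v=d_v(\varphi_n)-d_w(\varphi_n)$.

Now \eqref{eq:static} and \eqref{eq:cs2}, followed by \eqref{eq:cs1} and the feasibility of $y$, give
\[
u_0d_s(\varphi_n)\ge\sum_ey_e\bigl(\tau_e+p_e+q_e(\varphi_n)\bigr)-O(1/n)\ge\OPT+\sum_e\nu_eq_e(\varphi_n)-O(1/n).
\]
For large $n$, this contradicts the choice of $\varphi_n$.
\end{proof}

Both theorems now follow from linear programming. Hoffman's error bound~\cite{Hof52} states that for every nonempty polyhedron $X=\{x:Ax\le b\}$ there is a constant $\kappa$ such that $\dist(x,X)\le\kappa\,\|(Ax-b)^+\|$ for all $x$, where the positive part is taken componentwise.

\begin{theorem}\label{thm:main}
If $u_0\le\nu_C$, then every tolled dynamic equilibrium satisfies
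\[
\dist(q(\varphi),Q^*)\xrightarrow{\ \varphi\to\infty\ }0 .
\]
In particular, if $Q^*=\{q^*\}$, then $q(\varphi)\to q^*$.
\end{theorem}

\begin{proof}
The optimal solutions of~\eqref{D} form a nonempty polyhedron $X$, defined by the constraints of~\eqref{D} together with $u_0d_s-\sum_e\nu_eq_e\ge\OPT$. By Lemma~\ref{lem:optimal}, the point $(d(\varphi),q(\varphi))$ violates these constraints by $o(1)$. Hence its distance to $X$ tends to $0$.
\end{proof}

The set $Q^*$ is closed, being a projection of a polyhedron. So if an equilibrium reaches a steady state, meaning that $q$ is eventually constant, then this constant vector lies in~$Q^*$.

\begin{theorem}\label{thm:bounded}
If $u_0<\nu_C$, then in every tolled dynamic equilibrium all $q_e$ and all $d_v$ are bounded on $\R$.
\end{theorem}

\begin{proof}
Apply~\eqref{eq:static} to a maximum flow, which has value $\nu_C$. The two parts of Lemma~\ref{lem:optimal} give, as $\varphi\to\infty$,
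\[
\nu_C\,d_s(\varphi)\le\sum_e\nu_eq_e(\varphi)+O(1)\le u_0\,d_s(\varphi)+O(1).
\]
Thus $d_s$, and with it every $q_e$, is bounded on some interval $[\varphi_1,\infty)$. For $\varphi\le\varphi_1$ we have $q_e(\varphi)\le F_e^+(\varphi_1)/\nu_e$. Finally, applying Lemma~\ref{lem:bellman} along a $v,t$-path bounds $d_v$.
\end{proof}

For $u_0<\nu_C$, this also proves Theorem~\ref{thm:main} without Hoffman's bound: the trajectory $(d(\varphi),q(\varphi))$ is bounded, and by Lemma~\ref{lem:optimal} all its limit points for $\varphi\to\infty$ are optimal for~\eqref{D}. In this case, the conclusions hold in network time as well. Indeed, $d_v$ is bounded and $T_e$ is an asymptotic translation, so $z_e(\varphi)/\nu_e-q_e(\varphi)\to0$.

\section{Conclusion}

The convergence of tolled dynamic equilibria follows from a single estimate, the square integrability of the queue growth rates, and this estimate holds whenever $u_0\le\nu_C$. Two questions from~\cite{GRV26} remain open. We do not know whether the queues are bounded for $u_0=\nu_C$, in which case $Q^*$ is unbounded. Nor do we know whether they always converge to a single point of $Q^*$. Both would follow if the growth rates were integrable rather than just square integrable.

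\subsection*{AI declaration}
The proofs and the text of this paper were produced by an AI system (Claude).

\begin{thebibliography}{BDW14}

\bibitem[Bra96]{Bra96}
M.~Bramson. Convergence to equilibria for fluid models of FIFO queueing networks. \emph{Queueing Systems} 22 (1996), 5--45.

\bibitem[BDW14]{BDW14}
M.~Bramson, B.~D'Auria and N.~Walton. Proportional switching in FIFO networks. arXiv:1412.4390, 2014.

\bibitem[CCL15]{CCL15}
R.~Cominetti, J.~Correa and O.~Larr\'e. Dynamic equilibria in fluid queueing networks. \emph{Operations Research} 63 (2015), 21--34.

\bibitem[CCO22]{CCO22}
R.~Cominetti, J.~Correa and N.~Olver. Long-term behavior of dynamic equilibria in fluid queuing networks. \emph{Operations Research} 70 (2022), 516--526.

\bibitem[GHS24]{GHS24}
L.~Graf, T.~Harks and J.~Schwarz. A decomposition theorem for dynamic flows. arXiv:2407.04761, 2024.

\bibitem[GRV26]{GRV26}
L.~Graf, L.~Ritter and L.~Vargas Koch. Long-term behavior of Nash flows over time with tolls. arXiv:2611.36526, 2026.

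\bibitem[Hof52]{Hof52}
A.~J.~Hoffman. On approximate solutions of systems of linear inequalities. \emph{Journal of Research of the National Bureau of Standards} 49 (1952), 263--265.

\bibitem[KS11]{KS11}
R.~Koch and M.~Skutella. Nash equilibria and the price of anarchy for flows over time. \emph{Theory of Computing Systems} 49 (2011), 71--97.

\bibitem[OSV26]{OSV26}
N.~Olver, L.~Sering and L.~Vargas Koch. Continuity, uniqueness, and long-term behavior of Nash flows over time. \emph{Operations Research} 74 (2026), 1748--1769.

\bibitem[RSV26]{RSV26}
S.~Rosner, M.~Schr\"oder and L.~Vargas Koch. Nash flows over time with tolls. In \emph{Web and Internet Economics}, Springer, 2026, 236--253. arXiv:2510.13518.

\bibitem[Vic69]{Vic69}
W.~S.~Vickrey. Congestion theory and transport investment. \emph{The American Economic Review} 59 (1969), 251--260.

\end{thebibliography}

\appendix

\section{Properties of a Single Queue}\label{app}

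\begin{proof}[Proof of Lemma~\ref{lem:vickrey}]
(a) By \eqref{eq:queue} we have $f_e^-\le\nu_e$, and conservation then gives $f_e^+\le u_0+\sum_{e'}\nu_{e'}$. So $z_e$ is Lipschitz. Again by~\eqref{eq:queue}, almost everywhere $z_e'=f_e^+-\nu_e$ on $\{z_e>0\}$ and $z_e'\ge0$ on $\{z_e\le0\}$. Since $z_e$ vanishes on $(-\infty,-\tau_e]$, it never becomes negative. For $\xi\le0$ we also have $z_e(\xi)=-F_e^-(\xi+\tau_e)\le0$, so $z_e(\xi)=0$. The formula for $T_e'$ follows because the derivative of a Lipschitz function vanishes almost everywhere on its zero set.

(b) Since $z_e'\ge-\nu_e$, the queue is nonempty on $[\xi,\xi+z_e(\xi)/\nu_e)$. Hence $f_e^-=\nu_e$ almost everywhere on $[\xi+\tau_e,T_e(\xi))$, and
\[
F_e^-(T_e(\xi))=F_e^-(\xi+\tau_e)+z_e(\xi)=F_e^+(\xi).
\]
By (a), $T_e$ is continuous, non-decreasing and onto. So the displayed identity says that $T_e$ maps the measure with density $f_e^+$ to the measure with density $f_e^-$, which is the claim.
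\end{proof}

\end{document}
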